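\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mH}{\mathcal H}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mT}{\mathcal T}
\newcommand{\mD}{\mathcal D}
\newcommand{\mA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\boldsymbol\delta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp decay assumptions for the massless Dirac equation]{The Massless Dirac Equation in Three Dimensions: Sharp decay assumptions for dispersive estimates}
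\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to endpoints, how fast a potential must decay for the massless Dirac evolution on $\R^3$ to disperse like the free one. Let $|V(x)|\les\la x\ra^{-\delta}$ and $\gamma\ge0$. If $\delta>\max(5/4,1+\gamma)$, the low energy evolution decays like $\la t\ra^{-1-\gamma}$ from $L^{1,\gamma}$ to $L^{\infty,-\gamma}$, whether or not zero is an eigenvalue. If $\delta<\max(5/4,1+\gamma)$, this can fail. The estimate extends to all energies at the cost of any number of derivatives larger than $\max(2,5-2\delta)$, and this number is also sharp. No smallness or regularity of $V$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the massless Dirac equation with a potential,
\[
i\partial_tu(t,x)=(D_0+V(x))u(t,x),\qquad D_0=-i\alpha\cdot\nabla,\qquad x\in\R^3,\quad u(t,x)\in\mathbb C^4 .
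\]
The Hermitian $4\times4$ matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ anticommute and square to the identity. The potential is a bounded measurable function whose values are Hermitian matrices. We put $\mH=D_0+V$ and write $P_{ac}$ for the projection onto its absolutely continuous subspace. As usual $\la x\ra=(1+|x|^2)^{1/2}$ and $\|f\|_{L^{p,\sigma}}=\|\la\cdot\ra^\sigma f\|_{L^p}$. Implicit constants may depend on $V$, on cut-off functions and on the exponents. Zero is called regular if it is not an eigenvalue of $\mH$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma\ge0$, and assume that $|V(x)|\les\la x\ra^{-\delta}$ with $\delta>\max(\frac54,1+\gamma)$. Whether or not zero is regular, for every $\chi\in C_c^\infty(\R)$ we have
\begin{equation}\label{eq:low}
\|e^{-it\mH}\chi(\mH)P_{ac}\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}\les\la t\ra^{-1-\gamma}.
\end{equation}
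\end{theorem}

The best previous result that we know of is due to Green, Lane, Lyons, Ravishankar and Shaw \cite{GLLRS}. When zero is regular, they proved \eqref{eq:low} for $\gamma\le1$ and $\delta>3+2\gamma$. When it is not, they proved it for $\gamma<\frac12$ and $\delta>3+4\gamma$. For continuous $V$ they also treated all energies, with a loss of more than three derivatives. We obtain the following.

\begin{theorem}\label{thm:full}
Under the assumptions of Theorem~\ref{thm:main}, if $q>\max(2,5-2\delta)$ then
\begin{equation}\label{eq:full}
\|e^{-it\mH}\la\mH\ra^{-q}P_{ac}\|_{L^{1,\gamma}\to L^{\infty,-\gamma}}\les|t|^{-1}\la t\ra^{-\gamma}.
\end{equation}
If $q>3$, the right side may be replaced by $\la t\ra^{-1-\gamma}$.
\end{theorem}

For $\delta\ge\frac32$ this is the loss of derivatives of the free evolution. None of the thresholds above can be lowered.

\begin{theorem}\label{thm:sharp}
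In each of the following cases there is a smooth potential with $|V(x)|\le\la x\ra^{-\delta}$, for which $\mH$ has purely absolutely continuous spectrum and the stated estimate is false.
\begin{enumerate}[i)]
\item The estimate \eqref{eq:low}, if $\chi=1$ near zero and $\delta<\max(\frac54,1+\gamma)$.
\item The estimate \eqref{eq:full} with $\gamma=0$, if $\delta>\frac54$ and $q<\max(2,5-2\delta)$.
\end{enumerate}
\end{theorem}

We do not decide the endpoint cases $\delta=\max(\frac54,1+\gamma)$ and $q=\max(2,5-2\delta)$.

The exponent $\frac54$ comes from the second term of the Born series. An oscillating potential at distance $N$ from a point source can act as a parabolic mirror, and turn a pulse into a beam of duration $N$. A Fresnel zone plate at distance $N^3$ then compresses the beam back into a pulse. The net gain over the free evolution is $N^{5-4\delta}$.

A $t^{-1}$ decay rate for the perturbed massless equation was first proved by D'Ancona and Fanelli \cite{DF}, for small potentials and data in weighted $L^2$ spaces. Strichartz estimates for continuous potentials with $\delta>1$ and a regular threshold are due to Erdo\u{g}an, Goldberg and Green \cite{EGG}. Zero energy eigenfunctions do occur \cite{LY}. For the effect of threshold obstructions in other dimensions or with mass, see \cite{EGG2,EGT,GLL}. Beceanu and Kwon \cite{BK} obtained related estimates for magnetic Schr\"odinger and wave equations with several derivatives on the potential.

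The proof in \cite{GLLRS} differentiates the resolvent in the spectral parameter, and each derivative costs decay of $V$. We work in space-time instead. We prove an $L^2$ estimate with weights adapted to two light cones, one at the source and one at the observation point. It rests on a conformal map to $\R\times\mathbb H^3$. Hyperbolic space was used in this way by Tataru \cite{Tat} to prove the weighted Strichartz estimates of Georgiev, Lindblad and Sogge \cite{GLS}. Integration over confocal ellipsoids is familiar from \cite{RS,BK}. The strategy of disproving a dispersive estimate through one term of the Born series is that of Goldberg and Visan \cite{GV}.

Section~\ref{sec:free} contains the weighted estimates for the free equation. Section~\ref{sec:res} treats the resolvent and the zero energy eigenfunctions, and Section~\ref{sec:wtd} transfers the weighted estimates to $\mH$. Theorems~\ref{thm:main} and~\ref{thm:full} are proved in Section~\ref{sec:disp}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Throughout, $\eta=\delta-1>0$.

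\section{Free Dirac estimates}\label{sec:free}

Points of space-time are written $(s,z)$. Let $\mG F(s)=\int_{-\infty}^se^{-i(s-s')D_0}F(s')\,ds'$ and $\mR_0(\lambda)=(D_0-\lambda)^{-1}$ for $\im\lambda\ge0$. With $r=|z-z'|$ and $e=(z-z')/r$,
\begin{align}
\mG F(s,z)&=\frac1{4\pi}\int\Big[\frac{1+\alpha\cdot e}{r}\,\partial_sF+\frac{\alpha\cdot e}{r^2}F\Big](s-r,z')\,dz',\label{eq:G}\\
\mR_0(\lambda)(z,z')&=\frac{e^{i\lambda r}}{4\pi r}\Big(\lambda(1+\alpha\cdot e)+\frac{i\alpha\cdot e}{r}\Big).\label{eq:R0}
\end{align}
If $\widehat F(\lambda)=\int e^{i\lambda s}F\,ds$, then $\widehat{\mG F}=-i\mR_0\widehat F$. We often use the energy inequality $\|\mG F\|_{L^\infty_sL^2_z}\le\|F\|_{L^1_sL^2_z}$, and Huygens' principle, which is visible in \eqref{eq:G}. The letters $R,R'\ge1$ denote dyadic numbers, and $\Omega_R=\{(s,z):R\le\la z\ra<2R\}$.

\begin{lemma}\label{lem:ell}
Let $r_1,r_2$ be the distances from $z$ to two fixed points, and let $\mathcal B$ be a ball of radius $R$. The image of the measure $\one_{\mathcal B}\,dz/(r_1r_2)$ under $z\mapsto T=r_1+r_2$ has density $\les\min(1,R/T)$. This holds for every $R>0$.
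\end{lemma}

\begin{proof}
We may assume the distance $d$ between the points is positive. With $\xi=r_1-r_2\in[-d,d]$ and the azimuth $\vartheta$,
\begin{equation}\label{eq:prolate}
\frac{dz}{r_1r_2}=\frac{dT\,d\xi\,d\vartheta}{2d}.
\end{equation}
So the density is at most $2\pi$. It is $O(R/d)$ because $\xi$ varies by at most $4R$ on $\mathcal B$. This suffices if $d\ge T/2$. If $d<T/2$, then $r_1\approx r_2\approx T$ and $|\nabla T|\approx1$ on the level set. A convex surface meets $\mathcal B$ in area $O(R^2)$, so the density is $O(R^2/T^2)$.
\end{proof}

Now fix $x,y\in\R^3$, $t>0$ and $0<\rho\le1$. Put $r_x=|z-x|$, $r_y=|z-y|$, $t_0=t-|x|-|y|$, and
\begin{align*}
a&=s-r_x,& Q_x&=s^2-r_x^2,&\tau_x&=1+s+|z|-|x|,&A&=Q_x/\tau_x,\\
b&=t-s-r_y,& Q_y&=(t-s)^2-r_y^2,&\tau_y&=1+t-s+|z|-|y|,&B&=Q_y/\tau_y .
\end{align*}
We work in the compact set $\mD=\{a\ge\rho,\ b\ge\rho\}$. All constants are independent of $x,y,t,\rho$. The reflection $s\mapsto t-s$, combined with conjugation by $\beta$, exchanges $\mG$ with $\mG^*$ and the two rows above. We call this time reversal.

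We have $0\le r_x+|z|-|x|\le2|z|$, and
\begin{equation}\label{eq:tau}
\tau_x=1+a+(r_x+|z|-|x|),\qquad\tau_x+\tau_y=t_0+2|z|+2,\qquad\tau_x+b\ge t_0+1 .
\end{equation}
Along future directed causal curves, $a$ and $\tau_x$ increase while $b$ and $\tau_y$ decrease. If $(s,z)$ lies on the forward light cone of $(s',z')$, then
\begin{equation}\label{eq:incr}
2(|z|-|z'|)_+\le\tau_x-\tau_x'\le2|z|,\qquad0\le\tau_y'-\tau_y\le2|z'| .
\end{equation}
Finally, $A\le2as/\tau_x$ and $a\le\min(\tau_x,s-|z|+|x|)$ on $\mD$. Writing $s=(s-|z|)+|z|$ gives
\begin{equation}\label{eq:Abound}
A\les\big|s-|z|\big|+|x|\qquad\text{on }\mD\cap\{\tau_x\gtrsim|z|\}.
\end{equation}

The next lemma is the basic estimate.

\begin{lemma}\label{lem:conf}
Let $(w,\mathcal C)$ be one of the pairs $(Q_x,\{a>0\})$, $(Q_y^{-1},\{b>0\})$, $(Q_x/Q_y,\{a,b>0\})$. Let $0\le\theta<1$, let $I$ be an interval, and put $\mathcal C_I=\mathcal C\cap\{s\in I\}$. If $F$ is supported in $\mathcal C_I$, then
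\[
\|w^{\theta/2}\mG F\|_{L^2(\mathcal C_I)}\les|I|\,\|w^{\theta/2}F\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Write $Z=(s,z)$ and $[Z]=s^2-|z|^2$, and let $\dd$ be the Dirac mass. For $s>s'$ the kernel of $\mG$ is
\[
\pi^{-1}\big(s-s'+\alpha\cdot(z-z')\big)\,\dd'([Z-Z']).
\]
Let $\mu=\frac12\log w$, which increases toward the future, and $\mathcal C_j=\mathcal C\cap\{j\le\mu<j+1\}$. We claim that for $k\ge j+2$ the scalar kernel $\dd'([Z-Z'])$ maps $L^2(\mathcal C_j)$ to $L^2(\mathcal C_k)$ with norm $O(e^{j-k})$.

Suppose first that $w=Q_x$. Write $Z=(0,x)+e^\mu p$ with $p$ in the unit hyperboloid $\mathbb H^3$. Then
\[
dZ=e^{4\mu}d\mu\,dp,\qquad[Z-Z']=2e^{\mu+\mu'}\big(\cosh(\mu-\mu')-\cosh d(p,p')\big).
\]
Since $\dd'$ is homogeneous of degree $-2$, the unitary map $F\mapsto e^{2\mu}F$ onto $L^2(\R\times\mathbb H^3)$ turns our kernel into $\frac14\dd'(\cosh(\mu-\mu')-\cosh d)$. Let $P=(-\Delta_{\mathbb H^3}-1)^{1/2}$, which is self-adjoint. By Kirchhoff's formula on $\mathbb H^3$, the kernel of $P^{-1}\sin(\mu P)$ is $(4\pi)^{-1}\dd(\cosh\mu-\cosh d)$ for $\mu>0$. Differentiating in $\mu$, we find that our operator is convolution in $\mu$ with
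\[
\frac{\pi\cos(\mu P)}{\sinh\mu}.
\]
This proves the claim.

In the other two cases use the inversion $\iota Z=((t,y)-Z)/Q_y(Z)$. It preserves the time orientation, has Jacobian $Q_y^{-4}$, and satisfies $[\iota Z-\iota Z']=[Z-Z']/(Q_y(Z)Q_y(Z'))$. Hence the unitary map $F\mapsto(Q_y^2F)\circ\iota^{-1}$ preserves the scalar kernel. Moreover $[\iota Z]=Q_y^{-1}$, and $[\iota Z-\iota(0,x)]$ is a constant multiple of $Q_x/Q_y$. So these cases reduce to the first.

Cut $\R^3$ into cubes of side $|I|$. Within the time interval $I$, each cube interacts with a bounded number of others. After centering coordinates at the cube, the factor $s-s'+\alpha\cdot(z-z')$ is a function of $Z$ minus a function of $Z'$, both $O(|I|)$. Thus $\mG$ maps $L^2(\mathcal C_j\cap\mathcal C_I)$ to $L^2(\mathcal C_k\cap\mathcal C_I)$ with norm $O(|I|e^{j-k})$ for $k\ge j+2$. The same holds for $k=j,j+1$ by the energy inequality, and the block vanishes for $k<j$. Since $\theta<1$, Schur's test finishes the proof.
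\end{proof}

From now on $\gamma\ge0$, $0<\epsilon<1$, $1-\epsilon<\theta<1$, $\theta_1,\theta_2\in\{0,\theta\}$, and
\begin{equation}\label{eq:omega}
\omega=A^{\theta_1/2}B^{-\theta_2/2}\tau_x^\gamma,\qquad\omega_0(s)=\la s\ra^{\theta_1/2}\la t-s\ra^{-\theta_2/2}\la s-|x|\ra^\gamma .
\end{equation}

\begin{lemma}\label{lem:free}
If $F$ is supported in $\mD\cap\Omega_{R'}$, then
\[
\|\omega\mG F\|_{L^2(\mD\cap\Omega_R)}\les R^\gamma(RR')^{\frac12+\epsilon}\|\omega F\|_{L^2}.
\]
If $\omega=1$, the set $\mD$ may be replaced by $\R^{1+3}$.
\end{lemma}

\begin{proof}
Split $\mD$ into pieces on which $\tau_x$ and $\tau_y$ lie in fixed dyadic intervals. By \eqref{eq:incr}, each piece interacts with $O(\log^2(2RR'))$ others, and the factor $\tau_x^\gamma$ costs $O(R^\gamma)$. So it suffices to treat one pair of pieces, with $\gamma=0$, and to prove the bound $(RR')^{1/2}\max(R,R')^{(1-\theta)/2}$. By duality and time reversal we may assume $R\ge R'$. The factors $\tau_x^{-\theta_1/2}$ and $\tau_y^{\theta_2/2}$ decrease toward the future, so they cost nothing. Let $T'$ and $T$ be the sizes of $\tau_x$ on the input and output pieces, and let $C$ be a large constant.

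Interacting points are at time distance at most $4R$, so Lemma~\ref{lem:conf} gives the bound $R\,(T'/T)^{\theta_1/2}$. This is enough if $R\le CR'$. Let $R>CR'$. Then $T\gtrsim R$ by \eqref{eq:incr}, so the same bound is enough if $\theta_1=\theta$ and $T'\le CR'$.

In the remaining cases, cut $F$ into time intervals $[s_0,s_0+R']$. The corresponding outputs lie in the sets $s-|z|=s_0+O(R')$, which have bounded overlap. So we may consider one interval. Suppose $\theta_1=\theta$ and $T'>CR'$. On the input, $a\approx T'$ by \eqref{eq:tau}. Hence $s_0\gtrsim R'+|x|$ and $A\gtrsim s_0$ there. On the output, $A\les s_0$ by \eqref{eq:Abound}. Thus the factor $A^{\theta_1/2}$ may be discarded.

It remains to prove the bound $(RR')^{1/2}$ for the weight $Q_y^{-\theta_2/2}$. If $\theta_2=0$ this is the energy inequality, and this argument also gives the last assertion of the lemma. Let $\theta_2=\theta$, fix $s'$, and put $v(s)=e^{-i(s-s')D_0}F(s')$. For $s\le s'$ the function $v(s)$ is supported in $\{b>0\}$. By finite speed of propagation, for every $c>0$ its $L^2$ norm on $\{Q_y<c\}$ is at most that of $F(s')$. Integrating in $c$,
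\[
\|Q_y^{-\theta/2}v(s)\|_{L^2_z}\le\|Q_y^{-\theta/2}F(s')\|_{L^2_z},\qquad s\le s'.
\]
For $s\ge s'$ we have $v=\mG(R^{-1}\one_{[s'-R,s']}v)$. Therefore Lemma~\ref{lem:conf} gives
\[
\|Q_y^{-\theta/2}v\|_{L^2(b>0,\ s'\le s\le s'+4R)}\les R^{1/2}\|Q_y^{-\theta/2}F(s')\|_{L^2_z}.
\]
Integrate in $s'\in[s_0,s_0+R']$ and apply the Cauchy--Schwarz inequality.
\end{proof}

We also need averages of $\omega$ over cones with vertex on the time axis.

\begin{lemma}\label{lem:shell}
Let $|x|\le s_0\le t-|y|$. With both integrals restricted to $\mD\cap\Omega_R$,
\[
\iint_{s_0-1\le s+|z|\le s_0}\omega^{-2}\les R^3\omega_0(s_0)^{-2},\qquad\iint_{s_0\le s-|z|\le s_0+1}\omega^2\les R^{3+2\gamma}\omega_0(s_0)^2 .
\]
\end{lemma}

\begin{proof}
On the first set $\tau_x\approx\la s_0-|x|\ra$, and $B\les\la t-s_0\ra$ by the time reversal of \eqref{eq:Abound}. Fix $s+|z|=s_1>|x|$. Along each ray from the origin, $Q_x$ is an affine function of $|z|$. It equals $s_1^2-|x|^2$ at the origin and vanishes at some $|z|\le s_1$. Hence
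\[
\int A^{-\theta}dz\les\min(R,s_1)^3\Big(\frac{1+s_1-|x|}{s_1(s_1-|x|)}\Big)^\theta\les R^3\la s_0\ra^{-\theta}\Big(1+\frac1{s_1-|x|}\Big)^\theta .
\]
Integrating in $s_1$ proves the first bound. The second follows by time reversal, since $\tau_x\les R\la s_0-|x|\ra$ on the second set.
\end{proof}

\section{Resolvent estimates and zero energy eigenfunctions}\label{sec:res}

Let $\mR_V(\lambda)=(\mH-\lambda)^{-1}$ and $\mT=i\mG V$. Away from zero we need the following limiting absorption principle. For continuous $V$ it is contained in \cite{EGG}. For bounded $V$ we use a Carleman estimate, as Vodev \cite{Vod} did for magnetic Schr\"odinger operators.

\begin{lemma}\label{lem:LAP}
For $\sigma>\frac12$ and $\lambda_0>0$, the operators $\mR_V(\lambda):L^{2,\sigma}\to L^{2,-\sigma}$ are uniformly bounded for $\im\lambda>0$ and $|\lambda|\ge\lambda_0$.
\end{lemma}

\begin{proof}
We may assume $\sigma<\min(1,\delta/2)$. We use \cite[Proposition 2.2]{LSV} in the following form. Given $\mu_0>0$, for each large $\tau$ there is a bounded function $\phi$ with $|\nabla\phi|\le C\tau$ and the following property. If $\mu\ge\mu_0$, $0<|\varepsilon'|\le1$, $h=(\mu+\tau)^{-1}$ and $v\in H^2(\R^3)$, then
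\[
\|e^\phi v\|_{L^{2,-\sigma}}\le Ch\tau^{-1/2}\|e^\phi(-\Delta-\mu^2-i\varepsilon')v\|_{L^{2,\sigma}}+C_\tau(|\varepsilon'|h)^{1/2}\|v\|_{L^2}.
\]
Here $C$ does not depend on $\tau$.

Let $|\re\lambda|\ge\lambda_0/2$ and $0<\varepsilon=\im\lambda\le c/\la\re\lambda\ra$, with $c$ small. Write $\lambda^2=\mu^2+i\varepsilon'$. For $F\in L^{2,\sigma}$ put $u=\mR_V(\lambda)F$, $G=F-Vu$ and $u_2=(D_0-iM/h)^{-1}G$. If the constant $M$ is large, conjugation by $\la z\ra^\sigma e^\phi$ and a Neumann series give $\|e^\phi u_2\|_{L^{2,\sigma}}\les h\|e^\phi G\|_{L^{2,\sigma}}$. The function $v=u-u_2$ solves $(D_0-\lambda)v=(\lambda-iM/h)u_2$. So $v\in H^2$ and
\[
(-\Delta-\lambda^2)v=(\lambda-iM/h)\big(G+(\lambda+iM/h)u_2\big).
\]
The Carleman estimate yields
\[
\|e^\phi u\|_{L^{2,-\sigma}}\le(C\tau^{-1/2}+C_\tau\varepsilon^{1/2})\|e^\phi(F-Vu)\|_{L^{2,\sigma}}+C_\tau\varepsilon^{1/2}\|u\|_{L^2}.
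\]
Choose $\tau$ large and then $c$ small, so that the term $Vu$ is absorbed. By self-adjointness $\varepsilon\|u\|_{L^2}^2\le\|F\|_{L^{2,\sigma}}\|u\|_{L^{2,-\sigma}}$, and we obtain $\|u\|_{L^{2,-\sigma}}\les\|F\|_{L^{2,\sigma}}$. Above the curve $\im\lambda=c/\la\re\lambda\ra$ the resolvent is $O(\la\lambda\ra)$, so the Phragm\'en--Lindel\"of principle extends the bound to that region.
\end{proof}

In particular $P_{ac}$ is the projection onto $(\ker\mH)^\perp$. Fix $\frac12<\sigma<\delta-\frac12$. The free resolvent is uniformly bounded from $L^{2,\sigma'}$ to $L^{2,-\sigma'}$ for every $\sigma'>\frac12$, see \cite{EGG}. By truncating the kernel \eqref{eq:R0}, it follows that $\mR_0(\lambda)V$ is compact on $L^{2,-\sigma}$ and norm continuous in $\im\lambda\ge0$.

The kernel of $1+\mR_0(0)V$ on $L^{2,-\sigma}$ equals $\ker\mH$; compare \cite{Aiba}. Indeed, $\mR_0(0)$ maps $L^{2,\sigma'}$ to $L^{2,\sigma'-1}$ for $\frac12<\sigma'<\frac32$, so iterating $v=-\mR_0(0)Vv$ puts $v$ in $L^2$. Conversely, if $v\in\ker\mH$, then $v+\mR_0(0)Vv$ is an $L^2$ function annihilated by $D_0$, so it is zero.

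Let $\psi(z)$ be the matrix whose columns form an orthonormal basis of the finite dimensional space $\ker\mH$. If zero is regular, all terms containing $\psi$ are absent. Sait\=o and Umeda \cite{SU} proved that $|\psi(z)|\les\la z\ra^{-2}$ whenever $\delta>1$.

Since $\int\psi^*V(1+\mR_0(0)V)v\,dz=0$, the functional
\[
\ell(\lambda)v=\frac1\lambda\int\psi^*V(1+\mR_0(\lambda)V)v\,dz=\int\psi^*V\,\frac{\mR_0(\lambda)-\mR_0(0)}{\lambda}\,Vv\,dz
\]
is norm continuous on $L^{2,-\sigma}$ up to $\lambda=0$. This is because the last quotient has kernel $O(1/r)$, converging to $1/(4\pi r)$. As $V\psi=-D_0\psi$, we get
\begin{equation}\label{eq:ell0}
\ell(0)\psi=\int(D_0\psi)^*(-\Delta)^{-1}D_0\psi\,dz=\mathrm{Id}.
\end{equation}
This identity also underlies the threshold analysis in \cite{GLLRS}.

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Define
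\begin{gather*}
\Theta(s,z)=\zeta(s-|z|)\psi(z),\qquad k=(1+\mT)\Theta,\\
\Psi v(s)=\iint\Theta(s-s',z)^*\,V(z)\,[(1+\mT)v](s',z)\,dz\,ds'.
\end{gather*}

\begin{lemma}\label{lem:k}
We have $\iint\psi^*Vk=i\,\mathrm{Id}$, and $\Psi v(s)=\iint\tilde k(s-s',z)^*Vv(s',z)\,dz\,ds'$ for a function $\tilde k$. Both $k$ and $\tilde k$ vanish for $s-|z|\le1$ and are $O\big(s^{-1}(s-|z|)^{-\delta}\big)$ elsewhere.
\end{lemma}

\begin{proof}
Put $d=s-|z|$. By \eqref{eq:G} and $\psi=-\mR_0(0)V\psi$,
\[
k(s,z)=\frac i{4\pi}\int\Big[\frac{1+\alpha\cdot e}r\zeta'(s-r-|z'|)+\frac{\alpha\cdot e}{r^2}\big(\zeta(s-r-|z'|)-\zeta(d)\big)\Big]V\psi(z')\,dz'.
\]
Since $d-2|z'|\le s-r-|z'|\le d$, the integrand vanishes unless $d>1$ and $\la z'\ra\gtrsim d$. By Lemma~\ref{lem:ell}, the first term is $\les\sum_{R\gtrsim d}R^{-1-\delta}R/s\les d^{-\delta}/s$. The second is $\les\sum_{R\gtrsim d}R^{1-\delta}(R+|z|)^{-2}\les d^{-\delta}/s$.

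Moving $\mT$ onto $\Theta$ in the definition of $\Psi$ shows that $\tilde k$ is the function $k$ associated with $-D_0$ and $-V$. So it obeys the same bounds. Finally,
\[
\int\psi^*V\widehat k(\lambda)\,dz=\lambda\widehat\zeta(\lambda)\,\ell(\lambda)(e^{i\lambda|z|}\psi),
\]
which tends to $i\,\mathrm{Id}$ as $\lambda\to0$ by \eqref{eq:ell0}.
\end{proof}

\begin{prop}\label{prop:LE}
Let $I=[s_1,s_2]$ and $Y=L^2(I;L^{2,-\sigma})$. For $v\in Y$, extended by zero,
\[
\|v\|_Y\les\|(1+\mT)v\|_Y+\|\Psi v\|_{L^2(I)},
\]
with a constant independent of $I$.
\end{prop}

\begin{proof}
We first show that for $\im\lambda>0$, $v\in L^{2,-\sigma}$ and $f=(1+\mR_0(\lambda)V)v$,
\begin{equation}\label{eq:stat}
\|v\|_{L^{2,-\sigma}}\les\|f\|_{L^{2,-\sigma}}+\Big|\frac1\lambda\int\psi^*Vf\,dz\Big|.
\end{equation}
By compactness and \eqref{eq:ell0}, the map $v\mapsto((1+\mR_0(0)V)v,\ell(0)v)$ is bounded below. By continuity, \eqref{eq:stat} holds for small $\lambda$. For the other $\lambda$, use $v=f-\mR_V(\lambda)Vf$ and Lemma~\ref{lem:LAP}.

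Now let $v\in Y$, $f=(1+\mT)v$ and $M(s)=\iint_{s'<s}\psi^*Vf$. Then $M(s_1)=0$ and $\|M'\|_{L^2(I)}\les\|f\|_Y$. Hence $|M(s_2)|\les\|M\|_{L^2(I)}+\|f\|_Y$. The columns of $V\psi$ are linearly independent, so there is a matrix function $g\in C_c^\infty$ with $\int\psi^*Vg=\mathrm{Id}$. Redefine $f$ for $s>s_2$ as $-\one_{[s_2,s_2+1]}\,gM(s_2)$. Then the new function $M$ vanishes for $s>s_2+1$.

The solution of $(1+\mT)v=f$ that vanishes for $s<s_1$ is unchanged on $I$. It is bounded in $L^2_z$ for large $s$. Apply \eqref{eq:stat} and Plancherel's theorem on the line $\im\lambda=\varepsilon$, and let $\varepsilon\to0$. This gives $\|v\|_Y\les\|f\|_Y+\|M\|_{L^2(I)}$. Finally, by Minkowski's inequality,
\[
\|M-\Psi v\|_{L^2(I)}\les\int\la z\ra|V\psi|\,\|f(\cdot,z)\|_{L^2(I)}\,dz\les\|f\|_Y.\qedhere
\]
\end{proof}

\section{Weighted estimates for the perturbed evolution}\label{sec:wtd}

Let $\omega,\omega_0$ be as in \eqref{eq:omega}, with $\gamma<\eta$ and $4\epsilon<\eta-\gamma$. Put
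\[
\sigma_-=\tfrac12+\gamma+2\epsilon,\qquad\sigma_+=\delta-\tfrac12-2\epsilon,\qquad\|u\|_{\pm,\mathcal E}=\|\la z\ra^{-\sigma_\pm}\omega u\|_{L^2(\mathcal E)} .
\]
Then $\|u\|_{+,\mathcal E}\le\|u\|_{-,\mathcal E}$. If $|W|\le\kappa\la z\ra^{-\delta}$ and $u$ is supported in $\mD$, Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:blocks}
\|\one_{\Omega_R}\mG W\one_{\Omega_{R'}}u\|_{-,\mD}\les\kappa(RR')^{-\epsilon}\|u\|_{+,\mD}.
\end{equation}
In particular, if $\kappa$ is small, or if $W=V\one_{|z|>S}$ with $S$ large, then $1+i\mG W$ is inverted by a Neumann series in either norm.

Let $S_*\ge12$ be a large constant, and put
\[
S=\max(t_0,S_*),\qquad\mD^-=\mD\cap\{\tau_x\le4S\},\qquad\mD^+=\mD\cap\{\tau_y\le4S\}.
\]
By \eqref{eq:tau}, $\mD^-$ contains the causal past in $\mD$ of the set $\mD\cap\{|z|\le S\}$, and $\mD^+$ contains its causal future. The goal of this section is the following estimate for the large potential $V$.

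\begin{prop}\label{prop:wtd}
If $u$ is locally square integrable and supported in $\{a\ge\rho\}$, then
\[
\|u\|_{+,\mD^-}\les\|(1+\mT)u\|_{+,\mD^-}+\|\omega_0\Psi u\|_{L^2(I_0)},\qquad I_0=[\,|x|+1,\ t-|y|\,].
\]
\end{prop}

We first estimate $\Psi$. Its near part is obtained by restricting the kernel $\tilde k(s-s',z)$ to $|z|\le R_0$ and $s-s'\le2R_0$. The remainder is its far part.

\begin{lemma}\label{lem:Psi}
For $v$ supported in $\mD$ we have $\|\omega_0\Psi v\|_{L^2(I_0)}\les\|v\|_{+,\mD}$. The far part obeys the same bound with an additional factor $R_0^{-\epsilon}$. The same holds with $\omega$ and $\omega_0$ replaced by $1$.
\end{lemma}

\begin{proof}
For an integer $j$ let $\Sigma_j=\{j-1<s'+|z|\le j\}$. By Lemmas~\ref{lem:k} and~\ref{lem:shell} and the Cauchy--Schwarz inequality,
\[
|\Psi v(s)|\les\sum_RR^{1/2}\sum_{|x|\le j\le s}\la s-j\ra^{-\delta}\omega_0(j)^{-1}\|\omega Vv\|_{L^2(\Sigma_j\cap\Omega_R)} .
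\]
Also $R^{1/2}\|\omega Vv\|_{L^2(\Omega_R)}\les R^{-2\epsilon}\|v\|_{+,\mD}$. In the far part, either $R\gtrsim R_0$ or $s-j\gtrsim R_0$. So it suffices to show that convolution with $\la s\ra^{\epsilon-\delta}$ is bounded on $L^2(\omega_0^2\,ds)$.

The factor $\la s-|x|\ra^\gamma$ in $\omega_0$ changes this kernel to at most $C\la s\ra^{\gamma+\epsilon-\delta}$. That function is integrable, so the convolution is dominated by the Hardy--Littlewood maximal function. The remaining weight $\la t-s\ra^{-\theta_2}/\la s\ra^{-\theta_1}$ is a quotient of $A_1$ weights. It is therefore an $A_2$ weight, uniformly in $t$, and the maximal function is bounded \cite[Chapter V]{Stein}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wtd}]
By causality, only the restriction of $u$ to $\mD^-$ enters the inequality, so we replace $u$ by $\one_{\mD^-}u$. Choose large constants $R_0\ll R_1$, and let $I_*=[\,|x|+R_1,\ t-|y|-R_1]$, which may be empty. Outside $[\,|x|-R_1,\ t-|y|+R_1]$ the set $\mD$ does not meet $\{|z|\le R_0\}$. So we can partition the time axis into a bounded number of intervals: $I_*$, two half-lines on which $\mD\subset\{|z|>R_0\}$, and intervals of a fixed small length.

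The operators $\mT$ and $\Psi$ are bounded, by \eqref{eq:blocks} and Lemma~\ref{lem:Psi}, and they act forward in time. By induction over the intervals, it suffices to prove the estimate for $u$ supported in one interval $I$, with all norms restricted to $I$.

Let $\mT_0=\one_{|z|\le R_0}\mT\one_{|z|\le R_0}$. By \eqref{eq:blocks}, $\mT-\mT_0$ has norm $O(R_0^{-\epsilon})$. On the half-lines $\mT_0$ vanishes. On a short interval it has norm at most $C(R_0)|I|$, by Lemma~\ref{lem:conf}. In both cases $\|\mT\|\le\frac12$, and we are done.

Let $I=I_*$. The cylinder $I_*\times\{|z|\le R_0\}$ lies in $\mD^-$. On it the Lipschitz functions $a$, $b$, $s+r_x$, $t-s+r_y$, $\tau_x$, $\tau_y$ are all at least $R_1-R_0$. So $\omega$ is constant up to a factor $1+O(R_0/R_1)$ on each portion of the cylinder of duration $4R_0$. Also $\omega(s,0)\approx\omega_0(s)$ on $I_*$. Since $\mT_0$ and the near part of $\Psi$ only connect times at distance at most $2R_0$, they commute with the weight up to an error of norm $C(R_0)/R_1$. The far parts are $O(R_0^{-\epsilon})$ with or without the weight.

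Thus, with $v=\omega u$ and $Y=L^2(I_*;L^{2,-\sigma_+})$,
\[
\|\mT v-\one_{\mD^-}\omega\mT u\|_Y+\|\Psi v-\omega(\cdot,0)\Psi u\|_{L^2(I_*)}\les\big(R_0^{-\epsilon}+C(R_0)/R_1\big)\|v\|_Y .
\]
Apply Proposition~\ref{prop:LE} to $v$. The error is absorbed if we choose first $R_0$ and then $R_1$ large. The absorbed norm is finite because $\omega$ is bounded on $\mD$.
\end{proof}

\section{Dispersive bounds}\label{sec:disp}

In this section $\eta>\frac14$. Theorems~\ref{thm:main} and~\ref{thm:full} follow from a frequency localized estimate.

\begin{prop}\label{prop:dyadic}
Let $0\le\gamma_0<\eta$, $q>\max(2,5-2\delta)$ and $m\in C_c^\infty(\R)$. For $\Lambda\ge1$,
\[
\|e^{-it\mH}m(\mH/\Lambda)P_{ac}\|_{L^{1,\gamma_0}\to L^{\infty,-\gamma_0}}\les\min\big(\Lambda^3,\Lambda^q|t|^{-1}\big)\la t\ra^{-\gamma_0}.
\]
\end{prop}

We first prove a version for localized data. Let $\rho=1/\Lambda$, $t\ge12\rho$ and $|x|\le|y|$. Let $f$ and $g$ be bounded by $1$ and supported in the balls of radius $\rho$ about $x$ and $y$. Fix a real $\varphi\in C_c^\infty(-1,1)$, and put
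\[
J_x=\rho^{-2}\varphi\Big(\frac s\rho-3\Big)f(z),\qquad J_y=\rho^{-2}\varphi\Big(\frac{s-t}\rho+3\Big)g(z),\qquad u_x=\mG J_x,\qquad u_y=\mG^*J_y .
\]
By \eqref{eq:G},
\begin{equation}\label{eq:ux}
|u_x|\les\frac{\one_{\rho\le a\le5\rho}}{r_x+\rho},\qquad|u_y|+\rho|\partial_su_y|\les\frac{\one_{\rho\le b\le5\rho}}{r_y+\rho}.
\end{equation}
We write $(\cdot,\cdot)$ for the $L^2$ inner product. For a potential $W$, let $u^W$ be the solution of $(1+i\mG W)u^W=u_x$ that vanishes for $s<0$, and put $K[W]=(u^W,J_y)$. This number depends only on the restriction of $W$ to $\mD$. By \eqref{eq:ux}, $|K[0]|\les\rho^2/t$. By Duhamel's formula,
\begin{equation}\label{eq:K}
K[V]=\rho^{-2}\big(e^{-i(t-6\rho)\mH}|\widehat\varphi(\rho\mH)|^2f,g\big).
\end{equation}

To remove the eigenfunctions, let $c=\iint\psi^*J_x$, so that $|c|\les\rho^2\la x\ra^{-2}$. Let $\Theta_x$ and $k_x$ be the functions $\Theta$ and $k$ evaluated at $(s-|x|,z)$. Put
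\[
u^\sharp=u^V-\Theta_xc,\qquad K^\sharp=(u^\sharp,J_y).
\]
Then $u^\sharp$ is supported in $\{a\ge\rho\}$ and $(1+\mT)u^\sharp=u_x-k_xc$.

\begin{lemma}\label{lem:Psiu}
For $d=s-|x|\ge1$ we have $|\Psi u^\sharp(s)|\les\rho\,d^{-\eta}/s$.
\end{lemma}

\begin{proof}
Since $\int u_x\,ds=-i\mR_0(0)\int J_x\,ds$, we have $\iint\psi^*Vu_x=ic$. By Lemma~\ref{lem:k}, $\iint\psi^*V(u_x-k_xc)=0$. Hence
\[
|\Psi u^\sharp(s)|\les\iint_{s'+|z|\ge s-2}\la z\ra^{-2-\delta}\big(|u_x|+|k_xc|\big)(s',z)\,dz\,ds'.
\]
On the support of $u_x$ the condition forces $\la z\ra\gtrsim d$. So $u_x$ contributes $\les\rho\sum_{R\gtrsim d}R^{-\eta}/(R+|x|)$. On the support of $k_x$ it forces $\la z\ra\gtrsim d$ or $s'-|x|-|z|\gtrsim d$. So $k_xc$ contributes $\les|c|d^{-\delta}$. Both are $\les\rho\,d^{-\eta}/s$.
\end{proof}

\subsection{Norms of the free waves}

Fix $\gamma\in(0,\eta)$ and a small $\epsilon$. We write $X\lea X'$ if $X\les(\Lambda SRR')^{C\epsilon}X'$ with an absolute constant $C$. The factors $R$ and $R'$ are omitted when they do not occur in the inequality. We use the two weights
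\[
w_1=A^{1/2},\qquad w_2=(A/B)^{1/2}\tau_x^\gamma .
\]
Their counterparts of the form \eqref{eq:omega}, up to constant factors, are
\[
\omega_1=\la x\ra^{\frac{1-\theta}2}A^{\theta/2},\qquad\omega_2=(\la x\ra/\la y\ra)^{\frac{1-\theta}2}(A/B)^{\theta/2}\tau_x^\gamma .
\]
For $\omega_1$ the exponent $\gamma$ in Sections~\ref{sec:free} and~\ref{sec:wtd} is zero, so we put $\gamma_1=0$ and $\gamma_2=\gamma$. We multiply $\omega_0$ by the same constant factors.

On $\mD$ the quantities $a,b,\tau_x,\tau_y$ lie between $\rho$ and $C(S+|z|)$, and $s+r_x\gtrsim\rho\la x\ra/\la z\ra$. It follows that $A/\la x\ra$, $B/\la y\ra$ and their reciprocals are $O((\Lambda S\la z\ra)^2)$. Hence $w_j\lea\omega_j\lea w_j$ on $\mD\cap\Omega_R$.

\begin{lemma}\label{lem:ends}
With norms taken in $L^2(\mD\cap\Omega_R)$,
\begin{align}
\|w_1u_x\|&\lea\rho R^{1/2}\min(1,R/\la x\ra)^{1/2},\label{eq:N1}\\
R^{-\gamma}\|w_2u_x\|+S^\gamma\|w_2^{-1}u_y\|&\lea\rho\,t^{-1/2}R^{1/2}(1+R/S)^{1/2}.\label{eq:N2}
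\end{align}
If $|y|>10S$ and $t_0\ge-2S$, then
\begin{equation}\label{eq:N3}
\|w_1^{-1}(t-s)^{-1}\|_{L^2(\mD^+\cap\Omega_R)}\lea S^{1/2}R/t .
\end{equation}
If $|W|\le\kappa\la z\ra^{-\delta}$, then on $\mD$
\begin{equation}\label{eq:N4}
|u_y|\les(t-s)^{-1},\qquad|\mG^*(W\one_{\Omega_{R'}}u_y)|\les\kappa R'^{-\eta}(t-s)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ux}, \eqref{eq:tau} and Lemma~\ref{lem:ell} with foci $x$ and $0$,
\[
\|w_1u_x\|^2\les\rho^2R\int_{\la z\ra\approx R}\frac{dz}{r_x|z|(1+r_x+|z|-|x|)}\les\rho^2R\int_{|x|}^{|x|+4R}\frac{\min(1,R/T)}{1+T-|x|}\,dT .
\]
This gives \eqref{eq:N1}.

For \eqref{eq:N2}, note that $\tau_x\les R$ on the support of $u_x$. On the support of $u_y$ we have $\tau_x\gtrsim S$, by \eqref{eq:tau}. By time reversal it therefore suffices to bound $\|(A/B)^{1/2}u_x\|$, without using $|x|\le|y|$.

Consider first the region where $\tau_x\ge S/2$, or the whole set if $S=S_*$. There $\tau_y/\tau_x\les1+R/S$. Using $Q_y\ge br_y$ and Lemma~\ref{lem:ell} with foci $x$ and $y$, the square of the norm is
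\[
\les\rho\Big(1+\frac RS\Big)\int_\rho^{5\rho}\int\frac{\min(1,R/T)}{t-a-T}\,dT\,da,\qquad\text{where }\rho\le b=t-a-T\les S+R .
\]
The range $T\ge t/4$ contributes $\lea R/t$ to the inner integral. In the range $T<t/4$ we have $b\approx t$, so $t\les S+R$, and the contribution is $\les(R/t)\log(2+t)\lea R/t$.

In the remaining region $S=t_0$ and $\tau_x<S/2$. Then $b\ge S/2$ and $t-s\gtrsim t_0+|y|+R$. So $B^{-1}\les(1+R/S)/(t_0+|y|+R)$. Now use \eqref{eq:N1} and
\[
\frac{\min(1,R/\la x\ra)}{t_0+|y|+R}\les\frac1t,
\]
which holds because $t=t_0+|x|+|y|$.

Under the hypotheses of \eqref{eq:N3} we have $t\approx|y|\ge1$. On $\mD^+$ we have $|z|+r_y\le|y|+4S$, $t-s\ge r_y+\rho$ and $w_1^{-2}\le a^{-1}(1+(s+r_x)^{-1})$. The integral of $1/a$ is $\lea1$. The term $(s+r_x)^{-1}$ matters only where $s+r_x\le1$, and that set contributes $\lea t^{-2}$ to the square of the norm. It remains to show $\int(r_y+\rho)^{-2}dz\lea SR^2/t^2$. We use Lemma~\ref{lem:ell} with foci $0$ and $y$. The part $r_y\ge|y|/2$ is $\les(R/t)\cdot SR/t$. If $r_y<|y|/2$, then $R\approx t$. Each of the $O(\log(2\Lambda R))$ dyadic ranges $r_y+\rho\approx l$ then contributes $\les(t/l)\cdot Sl/t=S$.

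The first bound in \eqref{eq:N4} follows from \eqref{eq:ux}. For the second, let $T=t-s\ge\rho$. By \eqref{eq:G} and \eqref{eq:ux}, the left side is
\[
\les\kappa R'^{-\delta}\int_{\la z'\ra\approx R'}\Big(\frac\Lambda r+\frac1{r^2}\Big)\frac{\one_{|r+|z'-y|-T|\le5\rho}}{|z'-y|+\rho}\,dz'.
\]
The part $r\ge\rho$ of the integral is $\les R'/T$ by Lemma~\ref{lem:ell}. The part $r<\rho$ is $\les\rho/T$.
\end{proof}

\subsection{Removing the potential from a ball}

The next lemma bounds the total effect of the potential in $\{|z|\le S\}$. It applies in two settings. In the first, $W=V$, and we put $\kappa=1$, $u=u^\sharp$. In the second, $|W|\le\kappa\la z\ra^{-\delta}$ with $\kappa$ sufficiently small, and we put $u=u^W$, $c=0$. In both, let
\[
W'=W\one_{|z|\le S},\qquad W''=W-W',\qquad\Delta=(u,J_y)-K[W''].
\]

\begin{lemma}\label{lem:ball}
Let $0\le\gamma_0<\eta$, $\frac12<p<\min(2\eta,1)$ and $\epsilon_0>0$. If $S_*$ is large enough, then
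\begin{enumerate}[i)]
\item $|\Delta|\les\kappa\rho^2t^{-1}\Lambda^{\epsilon_0}S^{-\gamma_0}$ when $|y|\le10S$;
\item $|\Delta|\les\rho^2t^{-1}\Lambda^{\epsilon_0}(\kappa+\kappa^2\Lambda^{1-p})$ when $|y|>10S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\nu$ with $p/2<\nu<\min(\eta,\frac12)$. In case i) choose $\gamma\in(\gamma_0,\eta)$, and in case ii) choose $\gamma\in(0,\eta-\nu)$. Take $\epsilon$ small compared with $\epsilon_0$ and with the gaps in these inequalities. Then take $S_*$ large enough for both cases. We may assume $t_0\ge-2S$, since otherwise $W'$ and $k_x$ vanish on $\mD$ and $\Delta=0$. All functions below are restricted to $\mD$. Put
\[
L=\la x\ra+S,\qquad\mA=(S/L)^{1/2}+\kappa L^{-\nu},\qquad E_1=\rho\mA,\qquad E_2=\rho\,t^{-1/2}(L/S)^{1/2}\mA .
\]
In case i) we have $L\approx S$ and $E_2\approx\rho t^{-1/2}$.

\smallskip
\emph{Step 1: the solution in the ball.} We use the norms of Section~\ref{sec:wtd} with $\omega=\omega_j$, $j=1,2$. Decompose $k_x$ into the shells $n\le s-|x|-|z|\le n+1$, on which $|k_x|\les n^{-\delta}/\la z\ra$. Lemmas~\ref{lem:shell} and~\ref{lem:Psiu} give, in the first setting,
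\[
\|k_xc\|_{-,\mD}^2+\|\omega_0\Psi u\|_{L^2(I_0)}^2\les\rho^2\sum_{1\le n\le t_0}\frac{\omega_0(|x|+n)^2}{n^{2\eta}(n+|x|)^2}.
\]
For $j=1$ the right side is $\lea\rho^2\sum n^{-2\eta}(n+|x|)^{-1}\les\rho^2\la x\ra^{-2\nu}\les E_1^2$. For $j=2$ it is
\[
\lea\rho^2\sum_{1\le n\le t_0}\frac1{(n+|x|)\la t-|x|-n\ra}\lea\frac{\rho^2}t\les E_2^2 .
\]

On $\mD^-$ the support of $u_x$ lies in $\{|z|\les L\}$. Summing \eqref{eq:N1} and \eqref{eq:N2} over $R\les L$ gives
\[
\kappa\|u_x\|_{+,\mD^-}\lea\begin{cases}\kappa\rho\la x\ra^{-\nu}\les E_1,&j=1,\\ \rho t^{-1/2}\big(1+\kappa L^{1/2-\nu}S^{-1/2}\big)=E_2,&j=2.\end{cases}
\]
Proposition~\ref{prop:wtd} in the first setting, and the Neumann series in the second, show that $\kappa\|u\|_{+,\mD^-}\lea E_j$. Now write $u=u_x-k_xc-i\mG Wu$. Bound the last term by \eqref{eq:blocks}, and the first by \eqref{eq:N1} and \eqref{eq:N2} with $R\les S$. We obtain
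\[
\|u\|_{-,\mD\cap\{|z|\le S\}}\lea E_j .
\]

\emph{Step 2: the induced source.} The function $v=u-u^{W''}$ solves
\[
(1+i\mG W'')v=-k_xc-i\mG W'u .
\]
So it is supported in $\mD^+$, and $\|v\|_{-,\mD}\lea E_j$ by \eqref{eq:blocks} and the Neumann series. Hence $\Phi=W'u+W''v$ is supported in $\mD^+$ and
\begin{equation}\label{eq:Phi}
\|w_j\Phi\|_{L^2(\Omega_R)}\lea\kappa R^{\gamma_j-\eta-\frac12}E_j .
\end{equation}
The same bound holds for $W'u$. Since $v=-k_xc-i\mG\Phi$,
\[
\Delta=(v,J_y)=-(k_xc,J_y)-i(\Phi,u_y).
\]
The first term vanishes unless $t_0\ge1$. In that case it is $\les\rho^4S^{-\delta}/t$, by Lemma~\ref{lem:k} and $|x|\le|y|$.

In case i), $\mD\subset\{|z|\les S\}$. So \eqref{eq:Phi} and \eqref{eq:N2} give
\[
|(\Phi,u_y)|\lea\kappa\rho^2t^{-1}S^{-\gamma}\sum_{R\les S}R^{\gamma-\eta},
\]
which proves i).

\smallskip
\emph{Step 3: case ii).} Now $t\approx|y|$. We expand once more:
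\begin{equation}\label{eq:three}
(\Phi,u_y)=(W'u,u_y)-(W''k_xc,u_y)-i\sum_{R'\gtrsim S}(\Phi,g_{R'}),\qquad g_{R'}=\mG^*(W''\one_{\Omega_{R'}}u_y).
\end{equation}
By Lemma~\ref{lem:k} and Lemma~\ref{lem:ell} with foci $0$ and $y$, the middle term is $\les|c|\sum_RR^{-\delta}\rho R/t\les\rho^3/t$.

We estimate the other terms in two ways. One uses the weight $w_2$, through \eqref{eq:Phi}, \eqref{eq:N2} and Lemma~\ref{lem:free}. The other uses the pointwise bounds \eqref{eq:N4}, together with
\[
\iint_{\Omega_R}\frac{|\Phi|+|W'u|}{t-s}\lea\kappa R^{\frac12-\eta}S^{1/2}\rho\mA/t ,
\]
which follows from \eqref{eq:Phi} with $j=1$ and \eqref{eq:N3}. The results are
\begin{align*}
|(\one_{\Omega_R}\Phi,g_{R'})|&\lea\frac{\rho^2}t\kappa^2(RR')^{-\nu}\mA\min\Big\{\Big(\frac LS\Big)^{1/2}\Big(\frac{R'}S\Big)^{1/2},\ \Lambda(RS)^{1/2}\Big\},\\
|(\one_{\Omega_R}W'u,u_y)|&\lea\frac{\rho^2}t\kappa R^{-\nu}\mA\min\Big\{\Big(\frac LS\Big)^{1/2}S^{-\gamma},\ \Lambda(RS)^{1/2}\Big\}.
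\end{align*}

In the first line, use $\min(X,X')\le X^pX'^{1-p}$ and $(L/S)^{p/2}\mA\les1$. This gives
\[
\frac{\rho^2}t\kappa^2\Lambda^{1-p}\,R^{\frac{1-p}2-\nu}\,R'^{\frac p2-\nu}\,S^{\frac12-p}.
\]
In the second line, use the first entry of the minimum for the summand $(S/L)^{1/2}$ of $\mA$. Use the geometric mean for the summand $\kappa L^{-\nu}$. This gives
\[
\frac{\rho^2}t\Big(\kappa R^{-\nu}S^{-\gamma}+\kappa^2\Lambda^{1-p}(RS)^{\frac{1-p}2-\nu}\Big).
\]
Because $\frac12<p<2\nu$, every exponent of $R$, $R'$ and $S$ is negative. This is where $\delta>\frac54$ is needed. The losses hidden in $\lea$ are absorbed, and summing over $R$ and $R'$ proves ii).
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
Since $5-2\delta=3-2\eta$, we can choose $p$ close to $\min(2\eta,1)$ and $\epsilon_0$ small, so that $3-p+\epsilon_0\le q$ and $\epsilon_0<\min(\eta,2\eta-1+p)$. Let $V_\mu=V\one_{|z|>\mu}$.

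Lemma~\ref{lem:ball} gives $|K^\sharp-K[V_S]|\les\rho^2t^{-1}\Lambda^{q-2}$. For $\mu\ge S$, rescale space and time by $\mu$. This leaves $\rho^{-2}tK$ invariant. It replaces $\Lambda$ by $\Lambda\mu$, $t_0$ by a number at most $1$, and $V_\mu$ by a potential with $\kappa\les\mu^{-\eta}$. So the second setting of Lemma~\ref{lem:ball} gives
\[
|K[V_\mu]-K[V_{S_*\mu}]|\les\rho^2t^{-1}(\Lambda\mu)^{\epsilon_0}\big(\mu^{-\eta}+\mu^{-2\eta}(\Lambda\mu)^{1-p}\big).
\]
Sum over $\mu=SS_*^n$, $n\ge0$. As $K[V_\mu]=K[0]$ for large $\mu$, we get $|K^\sharp|\les\rho^2t^{-1}\Lambda^{q-2}$.

Suppose now that $t\ge3(|x|+|y|)+2S_*$. Then $S=t_0\ge2t/3$ and $\mD\subset\{|z|\le S\}$. So $K[V_S]=K[0]=0$, by Huygens' principle. Part i) of Lemma~\ref{lem:ball} then gives $|K^\sharp|\les\rho^2t^{-1-\gamma_0}\Lambda^{\epsilon_0}$.

Inserting $P_{ac}$ in \eqref{eq:K} produces $(u^V-\psi c,J_y)$. This equals $K^\sharp$ if $t_0\ge7$. Otherwise it differs from $K^\sharp$ by $O(\rho^4\la y\ra^{-2})=O(\rho^2/t)$. For times $O(\rho)$ we use unitarity. Negative times and the case $|x|>|y|$ follow by taking adjoints and using $\beta(-\mH)\beta=D_0-\beta V\beta$. Thus, for all $t,x,y$,
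\begin{equation}\label{eq:loc}
\big|\big(e^{-it\mH}|\widehat\varphi(\rho\mH)|^2P_{ac}f,g\big)\big|\les\frac{\rho^6\Lambda^q}{|t|+\rho}\Big(1+\frac{|t|}{\la x\ra+\la y\ra}\Big)^{-\gamma_0}.
\end{equation}
Given $m_1\in C_c^\infty$, choose $\varphi$ with $\widehat\varphi\ne0$ on its support. Replacing $|\widehat\varphi|^2$ by $m_1$ amounts to a convolution in $t$ with a Schwartz function at scale $\rho$. So \eqref{eq:loc} holds with $m_1(\rho\mH)$. The left side is also $O(\rho^3)$ by unitarity.

Finally take $m_1(\lambda)=(\lambda-iM)^8m(\lambda)$ with $M$ large. By \eqref{eq:R0} and a Neumann series, the kernel of $(\rho\mH-iM)^{-1}$ is dominated by $\rho^{-3}h((z-z')/\rho)$, where $e^{|z|}h\in L^1\cap L^{4/3}$. By Young's inequality, the kernel of $(\rho\mH-iM)^{-4}$ is $O(\rho^{-3}e^{-|z-z'|/\rho})$. So this operator and its adjoint map $F\in L^{1,\gamma_0}$ to a sum of functions $F_n$, supported in balls of radius $\rho$ with centers $x_n$, such that
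\[
\sum_n\rho^3\la x_n\ra^{\gamma_0}\|F_n\|_\infty\les\|F\|_{L^{1,\gamma_0}}.
\]
Apply \eqref{eq:loc} to each pair of pieces, and use $\la t\ra\les\la x\ra\la y\ra\big(1+|t|/(\la x\ra+\la y\ra)\big)$. This gives the bound $\Lambda^q|t|^{-1}\la t\ra^{-\gamma_0}$. The bound $O(\rho^3)$ gives $\Lambda^3$ without weights, which suffices for $|t|\le1$. For $|t|\ge1$ we may use the first bound with $q<3$.
\end{proof}

Theorem~\ref{thm:main} is the case $\Lambda=1$. Theorem~\ref{thm:full} follows by summing over dyadic $\Lambda$, using Proposition~\ref{prop:dyadic} with a slightly smaller value of $q$. The constants depend only on the support and finitely many derivatives of $m$, so they are uniform over the dyadic pieces of $\la\lambda\ra^{-q}$. \qed

\section{Counterexamples}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Increasing $\delta$ or $q$, we may assume $\delta>1$ and $q\ge0$. Fix $m\in C_c^\infty(\frac12,2)$ with $m(1)=1$. Fix a smooth radial $f_0\ge0$ with integral one and small support, and let $f_x(z)=\Lambda^3f_0(\Lambda(z-x))$. For a constant matrix $M$ put
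\[
F=\tr\big[M\,\big(e^{-it\mH}m(\mH/\Lambda)f_x,f_y\big)\big],
\]
where the pairing is viewed as a $4\times4$ matrix.

In part i), $\Lambda$ is a fixed small number such that $\chi=1$ on the support of $m(\cdot/\Lambda)$. In part ii), $\Lambda$ is large. Write $m(\mH/\Lambda)$, or $\la\mH\ra^qm(\mH/\Lambda)$, as a superposition of the operators $e^{-is\mH}$. We see that \eqref{eq:low} and \eqref{eq:full} respectively imply, for $t\ge1$,
\begin{equation}\label{eq:test}
|F|\les t^{-1-\gamma}\la x\ra^\gamma\la y\ra^\gamma,\qquad|F|\les\Lambda^q/t .
\end{equation}
For $V=0$ and $|x-y|=t$, \eqref{eq:R0} gives $|F|\approx\Lambda^2/t$ when $M=1$. This settles the case $q<2$.

\subsection{The inductive construction}

In the other cases we take $V=\sum V_n$. The $V_n$ are smooth, have disjoint compact supports tending to infinity, and satisfy $|V_n|\le c_0\la z\ra^{-\delta}$. With $c_0$ small, the Neumann series for the resolvent converges uniformly, so the spectrum is purely absolutely continuous. Given $U=V_1+\dots+V_{n-1}$, we choose $V_n$ and $x,y,t,\Lambda$ so that \eqref{eq:test} is violated by a factor $n$. They depend on a parameter $N\to\infty$. The quantities $t\ge N$ and $\Lambda$ are bounded by powers of $N$.

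Up to $O(N^{-\infty})$, the number $F$ involves only $e^{-is\mH}$ with $|s-t|\le N^{1/2}$. By finite speed of propagation, it then depends only on the potential in
\[
\mathcal E=\{r_x+r_y\le t+2N^{1/2}\}.
\]
We place all later $V_{n'}$ outside $\mathcal E$.

We take $V_n=\varepsilon_1W_1+\varepsilon_2W_2$, where $|W_i|\les\la z\ra^{-\delta}$ and $0\le\varepsilon_i\le c_1$ for a small constant $c_1$. Expand $F$ in powers of $\varepsilon_1,\varepsilon_2$ by Duhamel's formula around $D_0+U$. In our examples $\|W_i\|_\infty$, multiplied by the length of time during which $W_i$ can act, is $O(N^{-\eta})$. So the terms of degree $l$ are $O(\Lambda^3(CN^{-\eta})^l)$. Thus $F$ is a polynomial of fixed degree, up to an error smaller than any prescribed power of $N$. All norms on such polynomials are equivalent. Hence for some choice of the $\varepsilon_i$, $|F|$ is at least a constant times any given coefficient, up to this error.

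It therefore suffices to bound one coefficient from below. Up to $O(N^{-\infty})$, the coefficients are obtained by inserting the corresponding Born terms in
\begin{equation}\label{eq:born}
\frac1{2\pi i}\int e^{-it\lambda}m(\lambda/\Lambda)\widehat{f_0}(\lambda/\Lambda)^2\,\tr\big[M\,\mR_{U+V_n}(\lambda+i0)(y,x)\big]\,d\lambda .
\end{equation}
Here $\widehat{f_0}$ is the radial Fourier transform, and we used the mean value property of solutions of the Helmholtz equation. Since $U$ is small and compactly supported, for large $|z|$ and $|z'|$ we have
\begin{equation}\label{eq:RU}
\mR_U(\lambda+i0)(z,z')=\mR_0(\lambda)(z,z')+\frac{e^{i\lambda(|z|+|z'|)}}{|z||z'|}\,\mathfrak a(\lambda,z,z').
\end{equation}
The function $\mathfrak a$ and its $\lambda$-derivatives are bounded when $\lambda$ lies in a compact set. Below, $e_1$ is the first coordinate vector and $j$ is a large fixed integer.

\subsection{The case $\delta<1+\gamma$}

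Take $x=y=Ne_1$, $t=N^j$, $M=\beta$, $W_2=0$ and $W_1=t^{-\delta}w(r_x-t/2)\beta$, with $w\in C_c^\infty(\R)$ real. For a unit vector $e$ we have $\tr[\beta(1-\alpha\cdot e)\beta(1+\alpha\cdot e)]=8$. By \eqref{eq:R0}, \eqref{eq:born} and \eqref{eq:RU}, the coefficient of $\varepsilon_1$ is
\[
t^{-\delta}\Big(\int w(r)\phi(2r)\,dr+O(N^{-1})\Big),
\]
where $\phi$ is a fixed nonzero Schwartz function. Choose $w$ so that the integral is not zero. Then $|F|\gtrsim t^{-\delta}$, while \eqref{eq:test} would give $|F|\les t^{-1-\gamma}N^{2\gamma}$. This is a contradiction if $j$ is large.

\subsection{The cases $\delta<\frac54$ and $q<5-2\delta$}

In part i) take $x=N^{1/j}e_1$. In part ii) take $x=10Ne_1$ and $\Lambda=N^j$. In both, let $M=1$ and
\[
T=\Lambda^2N^{3+1/j},\qquad y=x+Te_1,\qquad t=T+3N .
\]
Put $\xi=(z-x)\cdot e_1$, $p_1=r_x-\xi$ and $p_2=r_x+r_y-T$. Let $w\ge0$ be smooth, and positive exactly on $(1,2)$. The mirror and the zone plate are the scalar potentials
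\[
W_1=N^{-\delta}w\Big(\frac{p_1}N\Big)w\Big(\frac\xi N\Big)\cos(\Lambda p_1),\qquad W_2=T^{-\delta}w\Big(\frac{p_2}N\Big)w\Big(\frac{4(r_x-r_y)}T\Big)\cos(\Lambda p_2).
\]
On the support of $W_1$ we have $r_x\approx|z|\approx N$ and $r_y\ge T-2N$. So $W_1$ can act only at times $O(N)$. On the support of $W_2$ we have $r_x\approx r_y\approx|z|\approx T$, and the distance to the axis is $O((NT)^{1/2})$.

We compute the coefficient of $\varepsilon_1\varepsilon_2$. Let $z_i$ denote a point in the support of $W_i$. The path $x\to z_2\to z_1\to y$ is longer than $t$ by a fixed multiple of $T$, so it contributes $O(N^{-\infty})$. The length of the path $x\to z_1\to z_2\to y$, minus $t$, equals
\[
p_1(z_1)+p_2(z_2)-3N+O(N^{3/2}T^{-1/2}).
\]
The error here is $o(1/\Lambda)$. The last two legs of this path have direction $e_1+o(1)$. If $e$ is the direction of the first leg, then $\tr[(1+\alpha_1)^2(1+\alpha\cdot e)]=8(1+\xi/r_x)$. Keeping the leading part of each free resolvent, we obtain a nonzero constant times
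\begin{equation}\label{eq:lead}
\Lambda^4\iint\frac{(1+\xi/r_x)W_1}{r_x}(z_1)\,\frac{W_2}{r_xr_y}(z_2)\,\phi\big(\Lambda(p_1+p_2-3N)\big)\,dz_1\,dz_2,
\end{equation}
where $\phi(s)=\int e^{i\mu s}\mu^3m(\mu)\widehat{f_0}(\mu)^2\,d\mu$.

Use $dz_1/r_x=dp_1\,d\xi\,d\vartheta$ and \eqref{eq:prolate}. Then \eqref{eq:lead} becomes a constant times
\[
\Lambda^4N^{1-\delta}T^{-\delta}\iint\tilde w\Big(\frac{p_1}N\Big)w\Big(\frac{p_2}N\Big)\cos(\Lambda p_1)\cos(\Lambda p_2)\,\phi\big(\Lambda(p_1+p_2-3N)\big)\,dp_1\,dp_2 ,
\]
where $\tilde w$ is smooth, and positive exactly on $(1,2)$. The $p_2$ integral equals
\[
\pi\Lambda^{-1}\widehat{f_0}(1)^2\,w(3-p_1/N)\,e^{i\Lambda(p_1-3N)}+o(\Lambda^{-1}).
\]
Since $e^{i\Lambda p_1}\cos(\Lambda p_1)$ has mean $\frac12$, the modulus of \eqref{eq:lead} is comparable to $\Lambda^3N^{2-\delta}T^{-\delta}$.

This is also the size of \eqref{eq:lead} with the cosines replaced by $1$ and $\phi(s)$ replaced by $\la s\ra^{-2}$. Hence the $o(1)$ relative errors in the amplitudes, and the $o(1/\Lambda)$ error in the length, are negligible.

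It remains to account for $U$. In part ii) its support does not meet $\mathcal E\subset\{z\cdot e_1\ge8N\}$, so we may take $U=0$. In part i), replacing a free resolvent by the second term of \eqref{eq:RU} lowers the amplitude by a factor $O(1/|x|)$ and changes the path length. Every resulting path length increases at a rate $\gtrsim1$ as $z_1$ moves radially away from $x$, because $\xi/r_x\le\frac23$ on the support of $W_1$. So integration in $z_1$ gives the same absolute bound as before, times $O(1/|x|)$. These terms are negligible too.

We conclude that, for a suitable choice of $\varepsilon_1$ and $\varepsilon_2$,
\[
t|F|\gtrsim\Lambda^3N^{2-\delta}T^{1-\delta}=\Lambda^{5-2\delta}N^{5-4\delta-\eta/j}.
\]
In part i), \eqref{eq:test} would give $t|F|\les N^{\gamma/j}$. This is impossible if $\delta<\frac54$ and $j$ is large. In part ii) it would give $t|F|\les\Lambda^q$. Since $\Lambda=N^j$, this is impossible if $q<5-2\delta$ and $j$ is large. The proof of Theorem~\ref{thm:sharp} is complete. \qed

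\end{document}
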